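\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\title{The Absence of Multivalued Solutions near a Singular Point\\ of a Quadratic Differential Equation Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A germ of holomorphic vector field is semicomplete if its restriction to some neighborhood has no multivalued solutions. We prove that no algorithm decides this property, even for vector fields of degree two with integer coefficients and an isolated singularity, in one fixed dimension. The problem is $\Sigma_2$-complete, so neither the semicomplete germs nor the remaining ones can be effectively listed. We also prove that no algorithm recognizes, or lists, the germs that occur as singularities of holomorphic flows on complex manifolds.
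\end{abstract}

{\small\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

When a solution of a complex differential equation is continued along a closed path, it need not return to its initial value. Painlev\'e asked for a determination, order after order, of the algebraic equations for which it always does~\cite{painleve}. The answers obtained since then consist of \emph{tests}, which exhibit multivaluedness, and of \emph{lists} of the equations that survive them. Chazy's work on equations of the third order~\cite{chazy} has this form. So does Guillot's work~\cite{guillot-fourier,guillot} on quadratic homogeneous vector fields on~$\C^3$ with an isolated singularity. There, the test is the integrality of the Kowalevski exponents, and the lists contain families whose integer parameters are subject to congruences and inequalities.

We will study the local form of the problem: given a polynomial vector field with an isolated singularity, is its restriction to some neighborhood of the singular point free of multivalued solutions? If so, the germ is said to be \emph{univalent} or \emph{semicomplete}. For homogeneous vector fields the local and global questions are equivalent, by rescaling, so this problem contains that of~\cite{guillot}.

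A second motivation comes from holomorphic flows. Let us say that a germ is \emph{globalizable} if it is conjugate to the germ of a complete holomorphic vector field on a complex manifold. (Manifolds are Hausdorff and second countable.) Globalizable germs are semicomplete. This is the starting point of Rebelo's study of the singularities of flows~\cite{rebelo}, which led Ghys and Rebelo to a list of the semicomplete isolated singularities with nilpotent linear part in dimension two~\cite{ghys-rebelo}. In higher dimensions there are classifications of special classes, such as the one by Reis for some saddle-nodes~\cite{reis}. We refer to~\cite{rebelo-reis} for a survey, and to~\cite{frr} for the relation between semicompleteness and globalization.

It is natural to ask how far this program can go. We will show that, in high dimension, there can be neither a complete list nor a complete test. The equations responsible for this are very simple ones:
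\begin{equation}\label{system}
x_j'=-x_j^2\quad (j=1,\ldots,J),\qquad y'=Ay+Bx,
\end{equation}
where $x\in\C^J$, $y\in\C^K$, and $A$ and $B$ are constant matrices, with $A$ invertible. The corresponding vector field $X_{A,B}$ on~$\C^{J+K}$ has degree two and vanishes only at the origin. Recall that a set is \emph{(recursively) enumerable} if some algorithm lists its elements.

\begin{main}
Let $E\subset\N\times\N$ be an enumerable set, and let $E_k=\{a\mid (k,a)\in E\}$. There exist matrices $A$, $B_0$ and $B_1$ with integer entries, with $\det A\neq0$, such that, for every $k\in\N$, the germ at the origin of $X_k=X_{A,\,B_0+kB_1}$ has the following properties:
\begin{enumerate}\itemsep=0pt
\item[\rm(1)] it is semicomplete if and only if $E_k$ is finite;
\item[\rm(2)] it is globalizable if $E_k$ is empty.
\end{enumerate}
\end{main}

The matrices are computed explicitly from a Diophantine equation defining~$E$. For example, there is a system~\eqref{system} with integer coefficients that has multivalued solutions in every neighborhood of its singular point if and only if there are infinitely many twin primes.

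The theorem determines which conditions for univalence can occur in a family with one integer parameter. They are those of the class~$\Sigma_2$ of the arithmetical hierarchy (Section~\ref{sec:logic}), which contains all enumerable sets and all their complements.

\begin{Corollary}\label{cor:pencils}
A set $S\subset\N$ belongs to $\Sigma_2$ if and only if there are polynomial vector fields $X'$ and $X''$ with integer coefficients such that $X'+kX''$ has an isolated singularity at $0$ for every $k\in\N$ and has a semicomplete germ there exactly when $k\in S$.
\end{Corollary}

\begin{Corollary}\label{cor:undec}
There is an integer $n$ such that, within the set of vector fields of degree two on~$\C^n$ with integer coefficients and an isolated singularity at~$0$:
\begin{enumerate}\itemsep=0pt
\item[\rm(1)] those with a semicomplete germ form a $\Sigma_2$-complete set; in particular, neither this set nor its complement is enumerable;
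\item[\rm(2)] no enumerable set of vector fields with semicomplete germs contains all those with a globalizable germ.
\end{enumerate}
Thus, both semicompleteness and globalizability are undecidable.
\end{Corollary}

In other words, any effective list of semicomplete germs misses some singularity of a flow. Likewise, any effective sequence of necessary conditions for semicompleteness, even an infinite one, is satisfied by some germ that is not semicomplete. Guillot points out in~\cite{guillot} that a classification may run into an equation for which univalence can be neither easily proved nor easily refuted. For the local problem in high dimension, this difficulty cannot be avoided.

The difficulty does not come from integrating the equations, since~\eqref{system} is solved by exponential integrals. Neither is it visible in formal power series, since all the germs~$X_k$ are formally conjugate to one and the same singularity of a holomorphic vector field on a projective manifold (Remark~\ref{rem:formal}).

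Our source of undecidability is the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{davis,matiyasevich}. The idea of carrying it into analysis by means of periodic functions goes back to Richardson~\cite{richardson}, and that of eliminating~$\pi$ from the coefficients by Diophantine approximation, to Laczkovich~\cite{laczkovich}. Denef and Lipshitz obtained undecidable problems for algebraic differential equations~\cite{denef-lipshitz}. For singular points of real polynomial vector fields, Arnold's question on the decidability of stability has recently been answered in the negative~\cite{korda,sll}. We do not know of an earlier result of this kind for univalence.

The proof runs as follows. Two determinations of a solution of~\eqref{system} differ by a \emph{period}, which is an exponential sum in the positions of the poles of the functions~$x_j$. If the periods are bounded away from zero, two determinations are never simultaneously close to the origin, and the germ is semicomplete (Section~\ref{sec:periods}). In Section~\ref{sec:construction} we choose $A$ and~$B$ so that a period can be small only if the poles lie close to a translate of $2\pi\ii\Z$ and their differences almost solve a prescribed system of polynomial equations. This makes semicompleteness equivalent to a Diophantine inequality. In Section~\ref{sec:arith} we choose the polynomials.

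Let us state the limits of these results. The dimension is large, and we have not tried to reduce it. Our vector fields have a linear part that is not nilpotent, and they are multivalued when considered on the whole space. Thus, we do not settle the decidability of univalence on all of~$\C^n$, nor the homogeneous case. The classification in dimension three proposed in~\cite{guillot} is not affected.

\section{Preliminaries}

Throughout, $\N=\{0,1,2,\ldots\}$, and the norm of a vector is the largest modulus of its coordinates.

\subsection{Univalence, semicompleteness}

A holomorphic vector field $X$ on a manifold $U$ is \emph{univalent}~\cite{palais} or \emph{semicomplete}~\cite{rebelo} if every $p\in U$ is the value at $0$ of a solution $\phi\colon\Omega\to U$, defined in a domain $\Omega\subset\C$, whose graph is closed in $\C\times U$. We will use the following standard reformulation.
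\begin{quote}
$(*)$ \emph{Whenever a solution can be continued within $U$ along a closed path of~$\C$, it returns to its initial value.}
\end{quote}
Indeed, a closed graph is a whole leaf of the foliation of $\C\times U$ tangent to $\partial/\partial t+X$, and $(*)$ says that all the leaves are graphs. Conversely, a leaf that is a graph is closed, because the solutions starting near a given point of $U$ are all defined in a disk of the same radius.

Property $(*)$ passes to open subsets and holds for complete vector fields. A germ is semicomplete if one of its representatives is. In particular, globalizable germs are semicomplete.

\subsection{Enumerable sets}\label{sec:logic}

We will use the Davis--Putnam--Robinson--Matiyasevich theorem in the following form.

\begin{Theorem}[\cite{davis,matiyasevich}]\label{dprm}
If $E\subset\N^2$ is enumerable, there is a polynomial $P(k,a,v_1,\ldots,v_l)$ with integer coefficients such that a pair $(k,a)\in\Z^2$ belongs to $E$ if and only if $P(k,a,v)=0$ for some $v\in\Z^l$.
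\end{Theorem}

A set $S\subset\N$ belongs to $\Sigma_2$ if it has the form $\{k\mid \exists a\,\forall b\ R(k,a,b)\}$ for a decidable relation~$R$. In this case the set
\[
E=\{(k,a)\mid \text{for every } a'\leq a \text{ there is } b \text{ such that } R(k,a',b) \text{ fails}\}
\]
is enumerable, and
\begin{equation}\label{finite}
S=\{k\mid E_k\text{ is finite}\}.
\end{equation}
A set in $\Sigma_2$ is \emph{$\Sigma_2$-complete} if every set in $\Sigma_2$ is its preimage under a computable map. Such sets exist, and neither they nor their complements are enumerable; see~\cite[Chapter~IV]{soare}.

\begin{Lemma}\label{upper}
The polynomial vector fields with integer coefficients whose germ at $0$ is semicomplete form a set in $\Sigma_2$.
\end{Lemma}

\begin{proof}
Let $U_a$ be the open polydisk of radius $1/(a+1)$. Suppose that a solution can be continued within $U_a$ along a closed path and does not return to its initial value. This persists under small changes of the path and of the initial condition. We may therefore take the path to be polygonal, with vertices and initial condition having coordinates in $\mathbb{Q}(\ii)$. For such data, numerical integration with Gronwall's error bound certifies in finitely many steps that the solution stays in $U_a$ and that its two endpoints differ. Hence the pairs $(X,a)$ for which $X|_{U_a}$ is not semicomplete form an enumerable set. The germ of $X$ is semicomplete if and only if, for some $a$, there is no such certificate.
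\end{proof}

\section{Linear equations driven by Riccati equations}\label{sec:periods}

\subsection{Periods}

Let $X=X_{A,B}$ and let $b_1,\ldots,b_J$ be the columns of~$B$. When $x_j\neq0$, we write $s_j=1/x_j$. The solution of~\eqref{system} with initial condition $(x,y)$ at $t=0$ is
\begin{equation}\label{solution}
x_j(t)=\frac{x_j}{1+tx_j},\qquad
y_\gamma(t)=e^{tA}\Bigl(y+\sum_j\int_\gamma x_j(\tau)\,e^{-\tau A}b_j\,\dd\tau\Bigr),
\end{equation}
where $\gamma$ is a path from $0$ to $t$ avoiding the poles $-s_j$.

\begin{Definition}
A vector $m\in\Z^J$ is \emph{admissible} at $x\in\C^J$ if $m_j=0$ whenever $x_j=0$. The associated \emph{period} is
\[
\Pi_m(x)=\sum_{m_j\neq0}m_j\,e^{s_jA}b_j\in\C^K .
\]
\end{Definition}

The same vectors are admissible at $x$ and at $x(t)$. Since $s_j(t)=s_j+t$,
\begin{equation}\label{covariance}
\Pi_m(x(t))=e^{tA}\,\Pi_m(x).
\end{equation}
Let $\gamma$ and $\gamma'$ be two paths from $0$ to~$t$. Let $m_j$ be the winding number of $\gamma-\gamma'$ around $-s_j$, with $m_j=0$ if $x_j=0$. The residue theorem gives
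\begin{equation}\label{monodromy}
y_\gamma(t)-y_{\gamma'}(t)=2\pi\ii\,\Pi_m(x(t)).
\end{equation}

\begin{Remark}\label{rem:formal}
Euler's divergent series
\[
\widehat{y}(x)=-\sum_{j}\sum_{i\geq0}(-1)^i\,i!\,x_j^{i+1}A^{-i-1}b_j
\]
is a formal solution of the last equation in~\eqref{system}. Thus, $y\mapsto y-\widehat{y}(x)$ formally conjugates $X_{A,B}$ to $X_{A,0}$. The latter extends to a holomorphic vector field on $(\mathbb{CP}^1)^J\times\mathbb{CP}^K$.
\end{Remark}

\subsection{Large periods: semicompleteness and globalization}

\begin{Definition}
The periods of $X$ are
\begin{itemize}\itemsep=0pt
\item \emph{bounded below} if there is $\varepsilon>0$ such that $\|\Pi_m(x)\|\geq\varepsilon$ whenever $\|x\|<\varepsilon$ and $m\neq0$ is admissible at~$x$;
\item \emph{proper} if for every $C>0$ there is $C'>0$ such that, for all $x$ and all $m$ admissible at $x$, the inequality $\|\Pi_m(x)\|\leq C$ implies that $|m_j|+|s_j|\leq C'$ for every $j$ with $m_j\neq0$.
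\end{itemize}
\end{Definition}

Proper periods are bounded below: take $\varepsilon=\min(1,1/C')$, for the constant $C'$ associated to $C=1$. As an example, the periods of
\[
x'=-x^2,\qquad y_1'=y_1+x,\qquad y_2'=-y_2+x
\]
are $m(e^{s},e^{-s})$, and are bounded below. The germ of this system is semicomplete by the next proposition, although every solution with $x\neq0$ is multivalued in~$\C^3$.

\begin{Proposition}\label{large}
If the periods of $X$ are bounded below, its germ at $0$ is semicomplete. If they are proper, the germ is globalizable.
\end{Proposition}

\begin{proof}
Let $U=\{\|x\|<\varepsilon,\ \|y\|<\varepsilon\}$. If $(x,y)$ and $(x,y+2\pi\ii\,\Pi_m(x))$ both belong to $U$, then $\|\Pi_m(x)\|<\varepsilon$, and so $m=0$. By~\eqref{monodromy}, $X|_U$ satisfies~$(*)$.

Suppose now that the periods are proper. We will use a variant of Palais's construction~\cite{palais}, in which points that differ by any period are identified. Let $\Gamma\subset\C\times U\times U$ be the set of triples $(t,p,q)$, with $p=(x,y)$, such that $1+tx_j\neq0$ for all $j$ and
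\begin{equation}\label{gamma}
q=\bigl(x(t),\ y_\gamma(t)+2\pi\ii\,\Pi_m(x(t))\bigr)
\end{equation}
for some admissible $m$ and some path $\gamma$ from $0$ to $t$ avoiding the poles. The solution is not required to stay in $U$ along~$\gamma$. By~\eqref{monodromy}, the path may be prescribed in advance. The set $\Gamma$ has the following properties.

(a) \emph{If $(t,p,q)$ and $(t',q,q')$ belong to $\Gamma$, so do $(-t,q,p)$ and $(t+t',p,q')$.} Indeed, $y\mapsto y_\gamma(t)$ is affine with linear part $e^{tA}$, the periods are additive in~$m$, and they satisfy~\eqref{covariance}.

(b) \emph{We have $(0,p,q)\in\Gamma$ if and only if $p=q$.} This follows from the first paragraph, using the constant path.

(c) \emph{If $(t_0,p_0,q_0)\in\Gamma$, there is a holomorphic map $\Phi$, defined near $(t_0,p_0)$, such that $\Phi(t_0,p_0)=q_0$ and $(t,p,\Phi(t,p))\in\Gamma$.} It is given by~\eqref{gamma} with the same $m$, which remains admissible near~$p_0$, and with the same path followed by the segment $[t_0,t]$.

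(d) \emph{The set $\Gamma$ is closed.} Let a sequence in $\Gamma$ converge to $(t_0,p_0,q_0)\in\C\times U\times U$, with $p_0=(x,y)$ and $q_0=(\tilde{x},\tilde{y})$. In the limit, $\tilde{x}_j(1+t_0x_j)=x_j$, and hence $1+t_0x_j\neq0$. Choose a path from $0$ to $t_0$ avoiding the poles of the solution through~$p_0$. Use it, followed by a short segment, to write all late terms of the sequence in the form~\eqref{gamma}. The values $y_\gamma(t)$ converge, so the periods that appear are bounded. By properness we may suppose, after passing to a subsequence, that $m$ is constant and that $x_j(t)$ stays away from $0$ when $m_j\neq0$. Then $m$ is admissible at $\tilde{x}$ and~\eqref{gamma} holds in the limit.

On $\C\times U$, set $(\tau,p)\sim(\tau',q)$ if $(\tau-\tau',p,q)\in\Gamma$. By (a) and (b), this is an equivalence relation. Let $M$ be the quotient. By~(c), the saturation of $\{\tau\}\times V$ is open for every open set $V\subset U$. Thus, the quotient map is open and $M$ is second countable. By~(d) the relation is closed, and so $M$ is Hausdorff.

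By (b), each map $p\mapsto[\tau,p]$ is injective, and is therefore a homeomorphism of $U$ onto an open subset of~$M$. These maps form an atlas whose changes of coordinates are, by (b) and~(c), locally of the form $\Phi(\tau-\tau',\cdot)$. Hence $M$ is a complex manifold. The group $\C$ acts on it by $t\cdot[\tau,p]=[\tau+t,p]$. This action permutes the charts, and for small $t$ it is given in each chart by the local flow of~$X$. It is thus a holomorphic flow, whose generator restricts to $X$ in the chart $\tau=0$.
\end{proof}

\subsection{Small periods: multivaluedness}

A small nonzero period gives two determinations that are close to each other. To contradict~$(*)$, we also need to join them without leaving a small neighborhood of the origin. Let $\mathbf{1}=(1,\ldots,1)\in\Z^J$.

\begin{Lemma}\label{loop}
Suppose that the eigenvalues of $A$ are real and nonzero. Let $Q\subset\C$ be a square with a horizontal diagonal, and let $t_*$ be its upper vertex. Let $x_j(t)=1/(t-t_j)$, where all the points $t_j$ are interior to~$Q$. There is a solution of $y'=Ay+Bx(t)$ near $t_*$ whose continuation once around $\partial Q$ satisfies
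\[
\|y(t)\|\leq C\Bigl(\max_{\partial Q}\|Bx\|+\|\Pi_{\mathbf 1}(x(t_*))\|\Bigr),
\]
where $C$ depends only on~$A$.
\end{Lemma}

\begin{proof}
We may treat each generalized eigenspace of $A$ separately. Suppose that the eigenvalue is positive. There are $C,c>0$ such that
\begin{equation}\label{decay}
\|e^{\zeta A}\|\leq Ce^{c\operatorname{Re}\zeta}\qquad\text{whenever}\qquad |\operatorname{Im}\zeta|\leq-\operatorname{Re}\zeta .
\end{equation}
Let $t_+$ and $t_-$ be the right and left vertices of~$Q$. Consider the solution that vanishes at $t_+$,
\[
\int_{t_+}^te^{(t-\tau)A}Bx(\tau)\,\dd\tau ,
\]
and its continuations $y^{\rm up}$ and $y^{\rm low}$ from $t_+$ to $t_-$ along the upper and lower halves of~$\partial Q$. In both cases~\eqref{decay} applies to $\zeta=t-\tau$, and $|\dd\tau|=\sqrt2\,|\dd\operatorname{Re}\tau|$. Both continuations are therefore bounded by a constant times $\max_{\partial Q}\|Bx\|$.

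Go around $\partial Q$ counterclockwise, starting at~$t_*$. Let $y$ be the solution along this path that equals $y^{\rm low}$ on the lower half. On the last side, $[t_+,t_*]$, it equals $y^{\rm up}$. On the first side, $[t_*,t_-]$, formulas~\eqref{monodromy} and~\eqref{covariance} give
\[
y^{\rm up}(t)-y(t)=2\pi\ii\,e^{(t-t_*)A}\,\Pi_{\mathbf 1}(x(t_*)),
\]
and~\eqref{decay} applies to $\zeta=t-t_*$. This proves the estimate. For a negative eigenvalue, exchange the roles of $t_+$ and~$t_-$.
\end{proof}

\section{The vector field associated to a system of polynomials}\label{sec:construction}

Let $F=(F_1,\ldots,F_\ell)$ be a list of polynomials in $\Z[d_1,\ldots,d_r]$ of degree at most $D$, with $D\geq1$. Let $\Lambda=(2\pi\ii\Z)^r$. We will construct a vector field $X^F$ of the form~\eqref{system}, with integer coefficients, having the following properties.

\begin{Theorem}\label{criterion}
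The germ of $X^F$ at $0$ is semicomplete if and only if
\begin{equation}\label{dioph}
\inf_{d\in\Lambda}\ (1+\|d\|)\,\|F(d)\|>0 .
\end{equation}
It is globalizable if $\inf_{d\in\Lambda}\|F(d)\|>0$. The matrix $A$ depends only on $r$, $\ell$ and $D$, and the matrix $B$ is an affine function of~$F$.
\end{Theorem}

\subsection{The construction}

The variables $x_\nu$ will be indexed by the multi-indices $\nu\in\N^r$ with $|\nu|=\nu_1+\cdots+\nu_r\leq D$. We denote by $e_1,\ldots,e_r$ those with $|\nu|=1$, and we write $\nu\cdot d=\sum_i\nu_id_i$.

For a multi-index $\alpha$, taking $|\alpha|$ successive finite differences of $u^{|\alpha|}$ gives
\[
\sum_{\nu\leq\alpha}(-1)^{|\alpha|-|\nu|}\binom{\alpha}{\nu}(u+\nu\cdot d)^{|\alpha|}=|\alpha|!\,d^\alpha .
\]
By linearity we obtain polynomials $f_{j,\nu}\in\Z[u]$ of degree at most $D$, depending linearly on $F_j$, such that
\begin{equation}\label{differences}
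\sum_\nu f_{j,\nu}(u+\nu\cdot d)=D!\,F_j(d)
\end{equation}
identically in $u$ and~$d$.

The space of the variable $y$ will be a direct sum of \emph{blocks}. Each block is a copy of the space of polynomials in $u$ of degree at most~$D$, with the basis of monomials. It is specified by an integer $\lambda\neq0$ and by polynomials $q_\nu\in\Z[u]$ of degree at most~$D$. On the block, $A$ acts as $\lambda+\dd/\dd u$, and the component of the column $b_\nu$ is~$q_\nu$. By Taylor's formula, the component of $\Pi_m(x)$ in the block is the polynomial
\begin{equation}\label{component}
\sum_{m_\nu\neq0}m_\nu\,e^{\lambda s_\nu}\,q_\nu(s_\nu+u).
\end{equation}
We define $X^F$ by the blocks in Table~\ref{blocks}, where $N=2D$. The last assertion of Theorem~\ref{criterion} is clear from the definition.

\begin{table}[h]\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clcl}
Block & one for each & $\lambda$ & polynomials\\ \hline\hline
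$\mathrm{G}_\nu$ & $\nu$ & $-1$ & $q_\nu=u$\\
$\mathrm{L}_\nu$ & $\nu\neq0$ & $1$ & $q_\nu=1$, \ $q_0=-1$\\
$\mathrm{L}'_\nu$ & $\nu\neq0$ & $N$ & $q_\nu=1$, \ $q_0=-1$\\
$\mathrm{S}_\nu$ & $\nu$ with $|\nu|\geq2$ & $1$ & $q_\nu=u$, \ $q_{e_i}=-\nu_iu$, \ $q_0=(|\nu|-1)u$\\
$\mathrm{F}_j$ & $j=1,\ldots,\ell$ & $1$ & $q_\nu=f_{j,\nu}$ for all $\nu$\\ \hline
\end{tabular}
\caption{The blocks of $X^F$. The polynomials that are not listed are zero.}\label{blocks}
\end{table}

When a period is small, the blocks $\mathrm{G}$ force $\operatorname{Re}s_\nu$ to be large. The terms in the other blocks are then large and must almost cancel. In $\mathrm{L}$ and $\mathrm{L}'$, this places $s_\nu-s_0$ close to $2\pi\ii\Z$. In $\mathrm{S}$, it makes these differences linear in~$\nu$. The blocks $\mathrm{F}$ then evaluate~$F$ at a point of~$\Lambda$.

\subsection{Sequences of bounded periods}

Let $m$ be admissible at $x$, and let $\delta=\|\Pi_m(x)\|$. If $m_\nu\neq0$, set $z_\nu=e^{s_\nu}$ and $w_\nu=m_\nu z_\nu$. Otherwise, set $w_\nu=0$. The blocks $\mathrm{G}_\nu$ and $\mathrm{L}_\nu$ give
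\begin{gather}
|m_\nu|\leq\delta|z_\nu|\quad\text{and}\quad|s_\nu|\leq\delta|z_\nu|\qquad\text{if }m_\nu\neq0,\label{guard}\\
|w_\nu-w_0|\leq\delta\qquad\text{for all }\nu.\label{link}
\end{gather}
In the next lemma all the quantities depend on the index of a sequence, which we omit. The implied constants do not depend on it.

\begin{Lemma}\label{key}
Consider a sequence of pairs $(m,x)$, with $m$ admissible at~$x$, such that $\delta$ is bounded and $w_\nu\to\infty$ for some~$\nu$. Then $z_0\to\infty$ and, for each late term, there is $d\in\Lambda$ such that
\[
1+\|d\|=O(\delta|z_0|),\qquad \|F(d)\|=O(|z_0|^{-1}).
\]
\end{Lemma}

\begin{proof}
By~\eqref{link}, all the $w_\nu$ tend to infinity, so that eventually $m_\nu\neq0$ for all~$\nu$. Moreover, $w_\nu/w_0=1+O(|w_0|^{-1})$. By~\eqref{guard}, $|w_0|\leq\delta|z_0|^2$, and hence $z_0\to\infty$.

We first show that the integers $m_\nu$ coincide. The block $\mathrm{L}'_\nu$ gives
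\begin{equation}\label{linkN}
m_\nu z_\nu^N=m_0z_0^N+O(1).
\end{equation}
Since $|m_0z_0^N|\geq|w_0|$ for late terms,
\[
\Bigl(\frac{w_\nu}{w_0}\Bigr)^{N}\Bigl(\frac{m_0}{m_\nu}\Bigr)^{N-1}=\frac{m_\nu z_\nu^N}{m_0z_0^N}=1+O(|w_0|^{-1}).
\]
The exponent $N-1$ is odd and $m_\nu/m_0$ is real, so $m_\nu/m_0=1+O(|w_0|^{-1})$. Therefore $m_\nu-m_0=O(|z_0|^{-1})$, and eventually $m_\nu=m_0$.

It follows that $z_\nu/z_0\to1$. By~\eqref{linkN}, $(z_\nu/z_0)^N=1+O(|z_0|^{-N})$. Thus, there are $\omega_\nu\in2\pi\ii\Z$, with $\omega_0=0$, such that
\begin{equation}\label{nearlattice}
z_\nu/z_0=1+O(|z_0|^{-N}),\qquad s_\nu=s_0+\omega_\nu+O(|z_0|^{-N}).
\end{equation}
Let $d=(\omega_{e_1},\ldots,\omega_{e_r})\in\Lambda$. By~\eqref{guard}, $s_\nu=O(\delta|z_0|)$ and $\delta|z_0|\geq1$. This gives the first estimate.

Now consider any block with $\lambda=1$. Evaluate~\eqref{component} at $u=0$ and divide by $m_0z_0$, to get
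\[
\sum_\nu\frac{z_\nu}{z_0}\,q_\nu(s_\nu)=O(|z_0|^{-1}).
\]
Since $s_\nu=O(|z_0|)$ and $\deg q_\nu\leq D$, replacing $z_\nu/z_0$ by $1$ and $s_\nu$ by $s_0+\omega_\nu$ changes the sum by $O(|z_0|^{D-N})$, according to~\eqref{nearlattice}. As $N>D$,
\begin{equation}\label{rounded}
\sum_\nu q_\nu(s_0+\omega_\nu)=O(|z_0|^{-1}).
\end{equation}
For the block $\mathrm{S}_\nu$, the left-hand side is $\omega_\nu-\nu\cdot d$. It belongs to $2\pi\ii\Z$, and so it eventually vanishes. Hence $\omega_\nu=\nu\cdot d$ for all~$\nu$. For the block $\mathrm{F}_j$, the left-hand side of~\eqref{rounded} is then $D!\,F_j(d)$, by~\eqref{differences}. This gives the second estimate.
\end{proof}

\subsection{Proof of Theorem~\ref{criterion}}

\paragraph{Globalization.}
Suppose that the periods of $X^F$ are not proper. There are then an index $\nu$ and a sequence with $\delta$ bounded, $m_\nu\neq0$ and $|m_\nu|+|s_\nu|\to\infty$. By~\eqref{guard}, $z_\nu\to\infty$, and so $w_\nu\to\infty$. Lemma~\ref{key} gives points $d\in\Lambda$ with $F(d)\to0$. Consequently, if $\inf_\Lambda\|F\|>0$, the periods are proper and the germ is globalizable by Proposition~\ref{large}.

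\paragraph{Condition~\eqref{dioph} is sufficient.}
Suppose that the periods are not bounded below. There are then an index $\nu$ and a sequence with $m_\nu\neq0$ and $\delta\to0$. By~\eqref{guard}, $|w_\nu|\geq|z_\nu|\geq1/\delta$. Lemma~\ref{key} gives points $d\in\Lambda$ with
\[
(1+\|d\|)\,\|F(d)\|=O(\delta)\longrightarrow0 .
\]
Consequently, if~\eqref{dioph} holds, the periods are bounded below and the germ is semicomplete by Proposition~\ref{large}.

\paragraph{Condition~\eqref{dioph} is necessary.}
Suppose that it fails. Given $\rho\geq1$, choose $d\in\Lambda$ such that $(1+\|d\|)\|F(d)\|\leq\rho^{-3}$. Set
\[
R=D\rho\,(1+\|d\|),\qquad\sigma=\log(\rho R),
\]
so that $0\leq\sigma\leq2\log R\leq R$. Let $x_\nu(t)=1/(t+\nu\cdot d)$. Let $Q$ be the square with vertices $\sigma\pm3R$ and $\sigma\pm3\ii R$, whose upper vertex is $t_*=\sigma+3\ii R$.

The poles of the $x_\nu$ lie in the segment $[-\ii R,\ii R]$, within distance $\sqrt2R$ of the center of~$Q$. The sides of $Q$ are at distance $3R/\sqrt2$ from the center. Hence the poles are interior to $Q$, and $\|x(t)\|\leq2/R\leq2/\rho$ on~$\partial Q$.

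Let us compute $\Pi_{\mathbf 1}(x(t_*))$ from~\eqref{component}. We have $s_\nu=t_*+\nu\cdot d$, and so $e^{s_\nu}=e^{t_*}$ for all~$\nu$, with $|e^{t_*}|=\rho R$.
\begin{itemize}\itemsep=0pt
\item The components in the blocks $\mathrm{L}_\nu$, $\mathrm{L}'_\nu$ and $\mathrm{S}_\nu$ vanish.
\item The component in $\mathrm{F}_j$ is the constant $D!\,e^{t_*}F_j(d)$, whose modulus is at most $D!\,D/\rho$.
\item The component in $\mathrm{G}_\nu$ is $e^{-t_*}(s_\nu+u)$. It is not zero, and its norm is at most $5/\rho$, since $|s_\nu|\leq5R$ and $R\geq1$.
\end{itemize}
By Lemma~\ref{loop}, there is a solution of $X^F$ whose norm is $O(1/\rho)$ along the whole closed path~$\partial Q$. By~\eqref{monodromy}, its final and initial values differ by $2\pi\ii\,\Pi_{\mathbf 1}(x(t_*))\neq0$. Since $\rho$ is arbitrary, $(*)$ fails in every neighborhood of the origin. \qed

\section{Some Diophantine inequalities}\label{sec:arith}

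It remains to choose $F$ so that~\eqref{dioph} expresses the finiteness of~$E_k$. There are two points to take care of. First, $F$ must have integer coefficients, although it is evaluated on $(2\pi\ii\Z)^r$. Second, an element $a\in E_k$ should produce a value of $(1+\|d\|)\|F(d)\|$ comparable to $1/a$, however large the solution of the Diophantine equation that witnesses it. Both are handled by representing real numbers, approximately, by integer unknowns.

\subsection{Approximating real numbers}

For $c=(c_1,\ldots,c_6)$, let
\[
\xi(T,h,c)=T\,(c_1+c_2h+c_3h^2)+c_4+c_5h+c_6h^2 .
\]

\begin{Lemma}\label{approx}
There are arbitrarily large integers $h$ with the following property: for every $\theta\in[-4,4]$ there is $c\in\Z^6$ such that $\|c\|\leq46h$ and $|\xi(4\pi^2,h,c)-\theta|\leq16h^{-3}$.
\end{Lemma}

\begin{proof}
The number $T=4\pi^2$ is irrational, so there are reduced fractions $\alpha/\beta$, with $\beta$ arbitrarily large, such that $|T-\alpha/\beta|\leq\beta^{-2}$. Let $h=\lceil\beta^{1/3}\rceil$, so that $\beta\leq h^3\leq8\beta$. Choose integers $M_1$ and $M_2$ with $0\leq M_1<\beta$ and $M_1\alpha+M_2\beta=\lfloor\beta\theta\rfloor$. Then
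\[
|TM_1+M_2-\theta|\leq2/\beta\leq16h^{-3}.
\]
Since $T<40$, we have $|M_2|\leq46h^3$. Write $M_1=c_1+c_2h+c_3h^2$ and $M_2=c_4+c_5h+c_6h^2$, with $c_1$, $c_2$, $c_4$ and $c_5$ in $\{0,\ldots,h-1\}$. Then $|c_3|\leq h$ and $|c_6|\leq46h$.
\end{proof}

\subsection{Proof of the Main Theorem}

Let $P$ be the polynomial associated to $E$ by Theorem~\ref{dprm}. We will use a variable $T$ and the unknowns
\[
p=(\kappa,a,v,h,c,c'),
\]
where $v$ has $l$ coordinates and $c$ and $c'$ have six each. The variable of Section~\ref{sec:construction} will be $d=(d_0,d')$, where $d_0$ is a scalar and $d'$ has as many coordinates as~$p$.

Fix a multiple $g$ of $4$ greater than $6$ and than $\deg P$. For a polynomial $\Psi\in\Z[T,p]$ of degree less than $g$ in~$p$, define
\[
\Psi^*(d)=d_0^{\,g}\,\Psi\bigl(-d_0^2,\ d'/d_0\bigr).
\]
This is a polynomial with integer coefficients. It is invariant under $d\mapsto-d$, and it vanishes when $d_0=0$. At a point $d=2\pi\ii\,(p_0,p)$ of $\Lambda$ with $p_0\neq0$,
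\begin{equation}\label{star}
\Psi^*(d)=(2\pi p_0)^g\,\Psi\bigl(4\pi^2p_0^2,\ p/p_0\bigr).
\end{equation}
Let $\Theta=(2\pi)^g$. Write $\xi=\xi(T,h,c)$ and $\eta=\xi(T,h,c')$. For $k\in\N$, let $F=(F_1,\ldots,F_5)$ be given by
\begin{gather*}
F_1=(\eta^2+T-49)^*,\qquad F_2=(ah\xi)^*-1,\qquad F_3=\xi^*,\\
F_4=P(\kappa,a,v)^*,\qquad F_5=(\kappa-k)^* .
\end{gather*}
These polynomials depend affinely on $k$, and their degrees are bounded by some $D$ independent of~$k$. By Theorem~\ref{criterion}, the vector field $X_k=X^F$ has the form $X_{A,\,B_0+kB_1}$, for integer matrices that do not depend on~$k$.

\paragraph{The case where $E_k$ is finite or empty.}
Let $d=2\pi\ii\,(p_0,p)\in\Lambda$ be such that $\|F(d)\|\leq1/2$. We have $p_0\neq0$, since otherwise $F_2(d)=-1$. If $|p_0|\geq2$, formula~\eqref{star} gives $F_1(d)\geq16\pi^2-49>1$, because $\eta$ takes a real value. Hence $p_0=\pm1$, and we may suppose that $p_0=1$ by changing the sign of~$d$.

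Now $F_4(d)$ and $F_5(d)$ belong to $\Theta\Z$, so they vanish. Thus, $\kappa=k$ and $a\in E_k$. Furthermore, $F_2(d)=ah\,F_3(d)-1$, and so $|ah\,F_3(d)|\geq1/2$. Therefore $a\geq1$ and
\[
(1+\|d\|)\,\|F(d)\|\geq|h\,F_3(d)|\geq\frac1{2a}.
\]
If $E_k$ is finite, this proves~\eqref{dioph}, and the germ of $X_k$ is semicomplete. If $E_k$ is empty, there is no such~$d$. Then $\|F\|>1/2$ on $\Lambda$, and the germ is globalizable.

\paragraph{The case where $E_k$ is infinite.}
Let $a\in E_k$ with $a\geq1$, and choose $v\in\Z^l$ such that $P(k,a,v)=0$. Let $h$ be one of the integers of Lemma~\ref{approx}. Apply the lemma to $\theta=1/(\Theta ah)$ to obtain $c$, and to $\theta=\sqrt{49-4\pi^2}$ to obtain~$c'$. At the point
\[
d=2\pi\ii\,(1,k,a,v,h,c,c')
\]
we have, as $h\to\infty$ with $k$, $a$ and $v$ fixed,
\[
F_1(d)=O(h^{-3}),\qquad F_2(d)=O(h^{-2}),\qquad F_3(d)=\frac1{ah}+O(h^{-3}),\qquad F_4(d)=F_5(d)=0 .
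\]
Moreover, $\|d\|\leq92\pi h$ for large~$h$. The infimum in~\eqref{dioph} is thus at most $92\pi/a$. Since $a$ can be taken arbitrarily large, the infimum is zero. By Theorem~\ref{criterion}, the germ of $X_k$ is not semicomplete. \qed

\subsection{Proof of the corollaries}

Corollary~\ref{cor:pencils} follows from Lemma~\ref{upper} in one direction, and from~\eqref{finite} and the Main Theorem in the other.

For Corollary~\ref{cor:undec}, let $S$ be a $\Sigma_2$-complete set. Write it as in~\eqref{finite}, for an enumerable set~$E'$. Let $H\subset\N$ be an enumerable set whose complement is not enumerable. Define an enumerable set $E$ by
\[
E_{2k}=E'_k,\qquad
E_{2k+1}=\begin{cases}\N&\text{if }k\in H,\\ \varnothing&\text{if }k\notin H.\end{cases}
\]
The Main Theorem gives vector fields $X_k$, all on the same space~$\C^n$. The germ of $X_{2k}$ is semicomplete if and only if $k\in S$. Together with Lemma~\ref{upper}, this proves~(1).

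The germ of $X_{2k+1}$ is globalizable if $k\notin H$ and is not semicomplete if $k\in H$. A set as in~(2) would therefore contain $X_{2k+1}$ exactly when $k\notin H$, and the complement of $H$ would be enumerable. This proves~(2). \qed

\begin{Question}
What is the smallest dimension in which the semicompleteness of polynomial germs is undecidable? Is it decidable for germs with an isolated singularity and vanishing linear part?
\end{Question}

\end{document}
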